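\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sset}{\mathit{s}\mathcal{S}\!\mathit{et}}
\newcommand{\msset}{m\sset}
\newcommand{\spsh}{\sset^{\Theta_n^{\mathrm{op}}}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\keywords{$(\infty,n)$-categories, complicial sets, $\Theta_n$-spaces, orientals, suspension}
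\subjclass[2020]{18N65; 55U35; 18N50; 55U10}

\begin{document}

\title[Idempotents of orientals and the complicial nerve]{Idempotents of orientals and the Quillen adjunction\\ between $\Theta_n$-spaces and complicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid for every strict $\omega$-category, that the complicial nerve commutes with suspension up to a complicial inner anodyne extension. As an application, we recover the Quillen adjunction of Ozornova and Rovelli between complete Segal $\Theta_n$-spaces and $n$-complicial sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Models of $(\infty,n)$-categories are built on various cell shapes, and passing from one shape to another is largely a combinatorial problem. Rezk's complete Segal $\Theta_n$-spaces \cite{Rezk} are globular, while Verity's $n$-complicial sets \cite{Verity,ORmodel} are simplicial. Ozornova and Rovelli \cite{ORquillen} connected the two for all $n$, after treating the case $n=2$ with Bergner \cite{BOR}. This paper gives a short proof of their result.

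\begin{thmalph}\label{IntroA}
For every $n\ge0$, the complicial nerve $N$ induces a Quillen adjunction, and hence an adjunction of $\infty$-categories, between complete Segal $\Theta_n$-spaces and $n$-complicial sets.
\end{thmalph}

The precise statement is Theorem~\ref{ThmA}. Its main input is the following comparison between the strict and the complicial two-point suspensions, which appears as Theorem~\ref{ThmB}.

\begin{thmalph}\label{IntroB}
For every $\omega$-category $\cC$, the canonical map $\Sigma N\cC\to N\Sigma\cC$ is a complicial inner anodyne extension.
\end{thmalph}

In \cite[Theorem~3.22]{ORquillen} this is proven for those $\cC$ that come from an augmented directed chain complex. Loubaton's later work identifying complicial sets as a model of $(\infty,n)$-categories \cite{Loubaton} uses that result as an input.

The original argument pairs off the missing simplices and attaches each pair by a horn filling. The partner of a simplex is defined by seven formulas on a tensor product of orientals. An appendix checks that these give a chain map, and a series of further case analyses shows that the pairing is a bijection. We keep the pairing, and make two changes. First, we write the partner of $x$ as a degeneracy of $x$ acted on by an endomorphism
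\[e_r=\pi+\mu_r-\pi\mu_r\]
of an oriental, where $\pi$ and $\mu_r$ are commuting idempotents of $\Delta$ that collapse adjacent intervals. This is a chain map by construction, it acts on the nerve of any $\omega$-category, and the relations we need follow from relations in $\Delta$. Second, we use a filling criterion (Lemma~\ref{criterion}) that asks for neither a bijection nor a proof that any simplex is non-degenerate. The same criterion gives a short proof of the wedge theorem of \cite{ORpushouts}, which is the other combinatorial input of Theorem~\ref{IntroA}.

Several of the ideas are borrowed. Expanding our partner simplex gives back the formulas of \cite[Lemma~3.27]{ORquillen}, our ``level'' plays the role of the ``suspect index'' there, and the passage from Theorem~\ref{IntroB} to Theorem~\ref{IntroA} follows the same paper. Writing maps of orientals as integer combinations of simplicial operators is due to Steiner \cite{SteinerOrientals}, and $e_r$ has the shape of his filler operations. Maehara \cite{Maehara} combined these operations with a pairing to study nerves of orientals; see also \cite{GOR}. Lemma~\ref{criterion} is a marked variant of the pairing method as formulated by Moss \cite{Moss}.

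No result of \cite{ORquillen} is used. Theorem~\ref{IntroB} relies only on the freeness of orientals (Theorem~\ref{free}). Theorem~\ref{IntroA} also uses the complicial model structure and its compatibility with $\Sigma$ (Theorem~\ref{model}), together with standard model category theory.

\section{Augmented directed chain complexes and orientals}

We review the part of Steiner's theory \cite{Steiner} that describes Street's orientals \cite{Street}, and then introduce the idempotents $e_r$. All $\omega$-categories are strict.

\subsection{Orientals}

An \emph{augmented directed chain complex} is a non-negatively graded chain complex $K$ with an augmentation $\varepsilon\colon K_0\to\mathbb Z$ and a submonoid of \emph{positive} chains in each degree. A \emph{morphism} is a chain map preserving augmentation and positivity.

Steiner's functor $\nu$ sends $K$ to an $\omega$-category whose $q$-cells are the tables $(x_i^-,x_i^+)_{0\le i\le q}$ of positive chains $x_i^\pm\in K_i$ with
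\[\varepsilon x_0^\pm=1,\qquad \partial x_i^\pm=x_{i-1}^+-x_{i-1}^-,\qquad x_q^-=x_q^+.\]
For $q>0$, such a cell is an identity exactly when its top entry $x_q^\pm$ is zero. A morphism $f$ acts entrywise, and we write $f$ for $\nu f$.

\begin{notn}
Let $O[m]$ be the normalized chain complex of $\Delta[m]$. It has a basis of strictly increasing sequences $[\ba]=[a_0,\dots,a_q]$ in $[m]$, the positive chains are the sums of basis elements, and $\varepsilon[a_0]=1$. A map $\alpha\colon[n]\to[m]$ of $\Delta$ induces a morphism $\alpha\colon O[n]\to O[m]$, which kills $[\ba]$ if it identifies two entries of $\ba$.

The \emph{$m$-th oriental} is $\cO[m]=\nu O[m]$. The \emph{atom} $\langle\ba\rangle$ is the table with top entry $[\ba]$ in which $x_{i-1}^+$ is the positive part of $\partial x_i^+$ and $x_{i-1}^-$ is the negative part of $\partial x_i^-$.
\end{notn}

\begin{thm}[{\cite[Example~3.8, Theorem~6.1]{Steiner}}]\label{free}
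Let $K\subseteq O[m]$ be spanned by a set of basis elements closed under faces. Then $\nu K$ is freely generated by the corresponding atoms. That is, every $q$-cell is a composite of $q$-dimensional atoms and identities, and extending an $\omega$-functor from dimensions $<q$ to dimension $q$ amounts to choosing, for each $q$-dimensional atom, an image with the required source and target.
\end{thm}

\subsection{Idempotents of orientals}

\begin{const}\label{idempotents}
Fix $0\le p\le m$, called the \emph{pivot}, and let $0\le r\le p$. Let $\pi\colon[m]\to[m]$ collapse the interval $[p,m]$ to $p$, and let $\mu_r\colon[m]\to[m]$ collapse the interval $[r,p]$ to $p$, both fixing all other elements. We define a chain map
\[e_r=\pi+\mu_r-\pi\mu_r=\pi+(1-\pi)\mu_r\colon O[m]\to O[m].\]
\end{const}

For instance, if $m=2$ and $p=1$, then $e_0$ sends $[0,2]$ to $[0,1]+[1,2]$ and kills $[0,1,2]$. We write $\sigma^i$ for the codegeneracy that identifies $i$ and $i+1$.

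\begin{lem}\label{relations}
The map $e_r$ is a morphism that fixes the vertices, and the following hold.
\begin{enumerate}[leftmargin=*]
\item We have $e_p=1$, $\pi e_r=\pi$ and $e_re_t=e_{\min(r,t)}$.
\item Let $\alpha\colon[n]\to[m]$ have $p$ in its image. Let $p'$ and $r'$ be least such that $\alpha(p')=p$ and $\alpha(r')\ge r$. Then $e_r\alpha=\alpha e_{r'}$, where $e_{r'}$ has pivot $p'$.
\item If $0<r<p$, then $\sigma^{r-1}e_r$ kills every basis element containing $r-1$, $r$ and $r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Delta$ we have $\pi^2=\pi$, $\pi\mu_r=\mu_r\pi$, $\mu_p=1$ and $\mu_r\mu_t=\mu_{\min(r,t)}$, which gives (1). A basis element fixed by $\pi$ or by $\mu_r$, such as a vertex, is fixed by $e_r$. Any other one has an entry in $[r,p-1]$ and an entry in $[p+1,m]$, so it is killed by $\pi\mu_r$. Hence $e_r$ preserves augmentation and positivity.

Part (2) holds because $\pi\alpha=\alpha\pi$ and $\mu_r\alpha=\alpha\mu_{r'}$, with pivot $p'$ on the right-hand sides. Part (3) holds because $\sigma^{r-1}\pi$ identifies $r-1$ with $r$, while $\mu_r$ identifies $r$ with $r+1$.
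\end{proof}

\section{Complicial sets and the nerve of a suspension}

We fix terminology for complicial sets and prove the filling criterion. We then describe the comparison map $\Sigma N\cC\to N\Sigma\cC$ and apply the criterion to it.

\subsection{Complicial sets}

A \emph{marked simplicial set} is a simplicial set with a set of \emph{marked} simplices of positive dimension, including all degenerate ones. These form a category $\msset$. An inclusion is \emph{regular} if it reflects the marking.

\begin{defn}
For $0\le r\le m$, let $\Delta^r[m]$ be $\Delta[m]$ with the faces containing $\{r-1,r,r+1\}\cap[m]$ marked, and let $\Lambda^r[m]$ be its $r$-th horn with the induced marking. Marking also the $(r\pm1)$-st faces gives $\Delta^r[m]'$, and further marking the $r$-th face gives $\Delta^r[m]''$. The \emph{horn extensions} and \emph{thinness extensions} are
\[\Lambda^r[m]\to\Delta^r[m]\quad(m\ge1)\qquad\text{and}\qquad\Delta^r[m]'\to\Delta^r[m]''\quad(m\ge2).\]
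A \emph{complicial inner anodyne extension} is a retract of a transfinite composite of pushouts of such maps with $0<r<m$.
\end{defn}

\subsection{A filling criterion}

\begin{defn}
Let $x$ be an $m$-simplex of a marked simplicial set, and let $0<r\le m$. An \emph{$r$-filler} of $x$ is an $(m+1)$-simplex $y$ such that $d_ry=x$, every face of $y$ containing the vertices $r-1,r,r+1$ is marked, and $d_{r-1}y$ and $d_{r+1}y$ are marked if $x$ is.
\end{defn}

\begin{lem}\label{criterion}
Let $A\subseteq X$ be a regular inclusion. Suppose that each simplex $x$ outside $A$ is given a weight in $\mathbb N^2$, ordered lexicographically, and an $r$-filler $hx$, for some $r$ depending on $x$. Call a simplex \emph{negligible} if it lies in $A$, is degenerate, or is a value of $h$. Assume the following for every $x$ outside $A$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1} For $i\ne r$, the face $d_ihx$ is negligible or has smaller weight than $x$.
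\item\label{F2} If $x$ is negligible, then $hx$ is degenerate.
\end{enumerate}
Then $A\to X$ is a complicial inner anodyne extension.
\end{lem}

\begin{proof}
Well-order the set $T$ of non-negligible simplices, first by dimension, then by weight, and then arbitrarily. For $x\in T$, let $X_{<x}$ be the regular subset generated by $A$ and the simplices $hx'$ with $x'<x$ in $T$, and define $X_{\le x}$ likewise.

By \ref{F2}, a non-degenerate simplex outside $A$ equals $x'$ or $hx'$ for some $x'\in T$, and so lies in $X_{\le x'}$. Hence these subsets exhaust $X$. It also follows that, for $x\in T$ of dimension $m$, the subset $X_{<x}$ contains all simplices of dimension $<m$, all negligible $m$-simplices, and all $m$-simplices of smaller weight than $x$. By \ref{F1}, it contains $d_ihx$ for all $i\ne r$.

Thus the only non-degenerate simplices that can be added at the stage $x$ are $x$ and $hx$. Since this is true at every stage and $x$ is not negligible, $x$ is not in $X_{<x}$, and so neither is $hx$. Moreover, $hx$ is non-degenerate: if $hx=s_iz$, then $z=d_ihx=d_{i+1}hx$ would lie in $X_{<x}$, and so would $hx$.

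Therefore $X_{\le x}$ is obtained from $X_{<x}$ by a pushout of $\Lambda^r[m+1]\to\Delta^r[m+1]$, followed, if $x$ is marked, by a pushout of $\Delta^r[m+1]'\to\Delta^r[m+1]''$. The attaching maps preserve the marking because $hx$ is an $r$-filler.
\end{proof}

\subsection{The complicial nerve}

The \emph{complicial nerve}, or Roberts--Street nerve, $N\cC$ of an $\omega$-category $\cC$ has as $m$-simplices the $\omega$-functors $x\colon\cO[m]\to\cC$. Such a simplex is marked if $x\langle0,\dots,m\rangle$ is an identity. Precomposing $x$ with any morphism $f\colon O[n]\to O[m]$ gives an $n$-simplex $xf$.

\begin{lem}\label{marking}
The simplex $xf$ is marked if $f[0,\dots,n]=0$, or if $n=m$ and $x$ is marked.
\end{lem}

\begin{proof}
In the first case, $f\langle0,\dots,n\rangle$ is already an identity. In the second, $x$ sends every $m$-cell to an identity, by Theorem~\ref{free}.
\end{proof}

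\subsection{The nerve and the two suspensions}

The \emph{suspension} $\Sigma\cC$ of an $\omega$-category has two objects $\bot$ and $\top$. Its hom from $\bot$ to $\top$ is $\cC$, and its only other cells are the identities of $\bot$ and $\top$. The vertices of a simplex of $N\Sigma\cC$ therefore read $\bot,\dots,\bot,\top,\dots,\top$. We call the number of vertices equal to $\bot$ the \emph{pivot} of the simplex.

The \emph{suspension} $\Sigma X$ of a marked simplicial set is obtained from the cone $X\star\Delta[0]$, with apex $\top$, by collapsing $X$ to a point $\bot$. Write $\Sigma y$ for the cone on a simplex $y$ of $X$. Each non-constant $m$-simplex of $\Sigma X$ is uniquely of the form $s_p^{m-p}\Sigma y$, with $1\le p\le m$ and $y\in X_{p-1}$. It is marked if $p<m$ or $y$ is marked.

\begin{const}
Let $\Sigma O[k]$ be the augmented directed chain complex with basis $\bot,\top$ in degree $0$, and with $O[k]_q$ in degree $q+1$. We set $\varepsilon\bot=\varepsilon\top=1$ and $\partial[a_0]=\top-\bot$, and keep the other differentials of $O[k]$.

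A table in $\Sigma O[k]$ starting with $(\bot,\top)$ is a shifted table in $O[k]$. Any other table vanishes in positive degrees, because a non-zero positive chain of $O[k]$ has positive augmentation or non-zero boundary. (In a summand $[\ba]$ with $a_1$ maximal, the $0$-th face cannot cancel.) Hence $\nu\Sigma O[k]=\Sigma\cO[k]$. We let
\[\phi\colon\cO[k+1]\to\Sigma\cO[k]\]
be induced by the morphism that sends the vertices $0,\dots,k$ to $\bot$, the vertex $k+1$ to $\top$, each $[\ba,k+1]$ to $[\ba]$, and all other basis elements to $0$.
\end{const}

The first part of the next proposition expresses the known fact that $\Sigma\cO[k]$ is the quotient of $\cO[k+1]$ by $\cO[k]$ (cf.~\cite[Appendix~B]{AM} and \cite[\S2]{ORquillen}).

\begin{prop}\label{comparison}
Let $\cC$ be an $\omega$-category.
\begin{enumerate}[leftmargin=*]
\item Sending the cone on $y\colon\cO[k]\to\cC$ to $\Sigma y\circ\phi$ defines a natural regular inclusion $\Sigma N\cC\to N\Sigma\cC$.
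\item An $m$-simplex $x$ of $N\Sigma\cC$ with pivot $p\le m$ lies in $\Sigma N\cC$ if and only if $xe_0=x$, where $e_0$ has pivot $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The assignment defines a simplicial map, since $\phi$ is natural in $[k]$ and constant on the last face. In positive degrees, $\phi$ kills some basis elements and sends the others to distinct basis elements, so it commutes with taking positive and negative parts. Hence $\phi\langle\ba,k+1\rangle=\langle\ba\rangle$.

Let $x$ be a $(k+1)$-simplex with pivot $k+1$. By Theorem~\ref{free}, the equation $x=\Sigma y\circ\phi$ means that $y\langle\ba\rangle=x\langle\ba,k+1\rangle$ for all $\ba$. These values define a unique $y$, by induction on the dimension. Indeed, once $y$ is defined in dimensions $<q$, the equation holds in dimensions $\le q$. For $\ba$ of dimension $q$, evaluating it on the source and target of $\langle\ba,k+1\rangle$ shows that $y\langle\ba\rangle$ has the required source and target. Also, $x$ is marked if and only if $y$ is.

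So the map is a regular inclusion. An $m$-simplex $x$ with pivot $p\le m$ lies in its image exactly when it is in the image of $s_p^{m-p}$, that is, when $x\pi=x$.

(2) The morphism $e_0$ lands in the subcomplex $K$ spanned by the faces of $[0,\dots,p]$ and of $[p,\dots,m]$. The simplices $x$ and $x\pi$ agree on the first of these, and are both constant at $\top$ on the second. By Theorem~\ref{free} they agree on $\nu K$, so $xe_0=x\pi e_0=x\pi$.
\end{proof}

\begin{thm}\label{ThmB}
For every $\omega$-category $\cC$, the inclusion $\Sigma N\cC\to N\Sigma\cC$ is a complicial inner anodyne extension. In particular, its underlying simplicial map is inner anodyne, and it is a weak equivalence in each of the model structures $\msset_{(\infty,n)}$ of Theorem~\ref{model}.
\end{thm}

\subsection{Proof of Theorem~\ref{ThmB}}

Write $A=\Sigma N\cC$ and $X=N\Sigma\cC$. For an $m$-simplex $x$ of $X$ with pivot $p\le m$, and for $0\le r\le p$, set $E_rx=xe_r$, where $e_r$ has pivot $p$. This simplex has the same vertices as $x$. Parts (1) and (2) of Lemma~\ref{relations} give
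\begin{equation}\tag{E1}\label{E1}
E_px=x,\qquad E_rE_tx=E_{\min(r,t)}x,
\end{equation}
\begin{equation}\tag{E2}\label{E2}
d_iE_rx=\begin{cases}E_{r-1}d_ix&\text{if }i<r,\\ E_rd_ix&\text{if }r\le i<p,\end{cases}
\qquad
s_iE_rx=\begin{cases}E_{r+1}s_ix&\text{if }i<r,\\ E_rs_ix&\text{if }i\ge r.\end{cases}
\end{equation}
The \emph{level} of $x$ is the least $r$ such that $E_rx=x$. By Proposition~\ref{comparison}, it is $0$ exactly when $x$ lies in $A$.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We apply Lemma~\ref{criterion}. Let $x$ be an $m$-simplex outside $A$. It is not constant, so it has a pivot $p$ and a level $r$ with $0<r\le p\le m$. We give $x$ the weight $(m-p,r)$ and set
\[hx=E_rs_{r-1}x=x\sigma^{r-1}e_r.\]
This simplex has pivot $p+1$. By \eqref{E2} we have $d_rhx=E_rx=x$, so $hx$ is an $r$-filler of $x$ by Lemmas~\ref{relations}(3) and~\ref{marking}.

To check \ref{F1}, let $i\ne r$.
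\begin{itemize}[leftmargin=*]
\item If $i>p$, then $d_ihx$ has pivot $p+1$. So it lies in $A$ or has smaller weight.
\item If $i<r$, then $d_ihx=E_{r-1}d_is_{r-1}x$ has pivot $p$ and level $<r$. So it lies in $A$ or has smaller weight.
\item If $r<i\le p$, put $x'=d_{i-1}x$. By \eqref{E2} we have $d_ihx=E_rs_{r-1}x'$ and $E_rx'=x'$. If $x'$ has level $r$, then $d_ihx=hx'$. If it has level $t<r$, then $s_{r-1}x'$ is fixed by $E_t$, and hence by $E_r$, so $d_ihx=s_{r-1}x'$. In both cases the face is negligible.
\end{itemize}

To check \ref{F2}, suppose first that $x$ is in the image of some $s_j$. Then $s_{r-1}x=s_iz$ for some $z$, where $i=j$ if $j<r-1$ and $i=j+1$ otherwise. By \eqref{E2}, the simplex $hx$ equals $s_iE_{r-1}z$ or $s_iE_rz$ respectively, and is degenerate.

It remains to see that $hhx$ is always degenerate. The simplex $hx$ is fixed by $E_r$. If it is fixed by $E_t$ with $t\le r$, then so is $d_rhx=x$, and thus $t=r$. So $hx$ has level $r$, and
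\[hhx=E_rs_{r-1}E_rs_{r-1}x=E_rE_{r+1}s_{r-1}s_{r-1}x=E_rs_rs_{r-1}x=s_rhx.\qedhere\]
\end{proof}

\section{\texorpdfstring{$\Theta_n$}{Theta-n}-spaces and the Quillen pair}

We now deduce Theorem~\ref{IntroA}. After recalling the two model structures, we use Lemma~\ref{criterion} once more to treat the unsuspended Segal maps. Theorem~\ref{ThmB} then takes care of all suspensions.

\subsection{The model structures}

Let $K^\sharp$ denote a simplicial set $K$ with the maximal marking. Let $\Delta[3]_{\mathrm{eq}}$ be $\Delta[3]$ with the edges $02$ and $13$ and all simplices of dimension $\ge2$ marked.

\begin{thm}[{\cite[\S1]{ORmodel}, \cite[Lemma~2.7]{ORpushouts}}]\label{model}
For $n\in\mathbb N\cup\{\infty\}$, there is a cartesian closed model structure $\msset_{(\infty,n)}$ whose cofibrations are the monomorphisms and whose fibrant objects are the saturated $n$-complicial sets. The horn extensions, the thinness extensions and $\Delta[3]_{\mathrm{eq}}\to\Delta[3]^\sharp$ are weak equivalences. Suspension is a left Quillen functor from $\msset_{(\infty,n)}$ to the bipointed objects of $\msset_{(\infty,n+1)}$.
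\end{thm}

Since all objects are cofibrant, these model structures are left proper, and $\Sigma$ preserves weak equivalences and homotopy pushouts.

Let $[k|\theta_1,\dots,\theta_k]$ be the $\omega$-category with objects $0,\dots,k$ whose hom from $i$ to $j$ is $\theta_{i+1}\times\dots\times\theta_j$ for $i\le j$, and is empty otherwise. The category $\Theta_0$ consists of $[0]$ alone, and $\Theta_n$ is the full subcategory of $\omega$-categories on the $[k|\theta_1,\dots,\theta_k]$ with $k\ge0$ and $\theta_i\in\Theta_{n-1}$. We write $\Theta_n[\theta]$ for the presheaf represented by $\theta$.

\begin{defn}\label{localization}
The model structure $\spsh_{(\infty,n)}$ for \emph{complete Segal $\Theta_n$-spaces} is the left Bousfield localization of the projective model structure at the maps
\begin{equation}\tag{$*$}\label{generators}
\colim\Theta_n[\Sigma^jD]\to\Theta_n[\Sigma^j\theta],\qquad 0\le j<n,
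\end{equation}
where $D\to\theta$ is one of the following cocones in $\Theta_{n-j}$.
\begin{enumerate}[leftmargin=*]
\item (Segal) $D=(\Sigma\theta_1\leftarrow[0]\to\Sigma\theta_2\leftarrow\dots\to\Sigma\theta_k)$ and $\theta=[k|\theta_1,\dots,\theta_k]$, for $k\ge1$.
\item (Completeness) $D=([0]\leftarrow[1]\xrightarrow{02}[3]\xleftarrow{13}[1]\to[0])$ and $\theta=[0]$.
\end{enumerate}
\end{defn}

This is the projective form of Rezk's model structure used in \cite{ORquillen}. There the completeness maps are replaced by sections, which gives the same localization.

\subsection{The nerve of a wedge}

Let $\top$ be an object of an $\omega$-category $\cA$ such that the only cells with $0$-source $\top$ are its identities. Dually, let $\bot$ be an object of $\cB$ such that the only cells with $0$-target $\bot$ are its identities. The \emph{wedge} $\cA\vee\cB$ is the full sub-$\omega$-category of $\cA\times\cB$ on the pairs $(a,b)$ with $a=\top$ or $b=\bot$. For example,
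\[[k|\theta_1,\dots,\theta_k]=[k-1|\theta_1,\dots,\theta_{k-1}]\vee\Sigma\theta_k.\]
The following is \cite[Theorem~4.9]{ORpushouts}, where it is also proven by a pairing.

\begin{prop}\label{wedge}
The regular inclusion $N\cA\amalg_{\Delta[0]}N\cB\to N(\cA\vee\cB)$ is a complicial inner anodyne extension.
\end{prop}

\begin{proof}
Call the source $A$. An $m$-simplex of the target is a pair $z=(x,y)$ whose vertices satisfy $x_i=\top$ or $y_i=\bot$ for each $i$, and it is marked when both components are. It lies outside $A$ exactly when $x_0\ne\top$ and $y_m\ne\bot$.

In that case, let $p$ be least with $x_p=\top$, so that $p>0$ and $y_{p-1}=\bot$. Write $y=s_{p-1}^{r-p}\bar y$ with $r\ge p$ as large as possible, and call $r$ the \emph{index} of $z$. Then $r\le m$, and $y$ is not in the image of $s_{r-1}$. We give $z$ the weight $(p,m-r)$ and set
\[hz=(s_rx,s_{r-1}y)=(s_rx,s_{p-1}y).\]
We have $d_rhz=z$, and any face containing $r-1,r,r+1$ has both components degenerate. Each component of $d_{r\pm1}hz$ is degenerate or is a component of $z$. So $hz$ is an $r$-filler of $z$.

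To check \ref{F1}, let $i\ne r$.
\begin{itemize}[leftmargin=*]
\item If $i<p$, then $d_ihz$ lies in $A$ or has smaller $p$.
\item If $p\le i<r$, then $d_iz$ has index $r-1$, and $d_ihz=(s_{r-1}d_ix,y)=hd_iz$.
\item If $i=r+1$, then $d_ihz=(x,s_{p-1}^{r-p+1}d_p\bar y)$ lies in $A$, or has the same $p$ and a larger index.
\item If $i>r+1$, then $d_ihz=(s_rx',s_{r-1}y')$, where $z'=(x',y')=d_{i-1}z$. If $y'$ is in the image of $s_{r-1}$, this face is $s_rz'$. Otherwise $z'$ has index $r$, and the face is $hz'$.
\end{itemize}

To check \ref{F2}, suppose that $z$ is in the image of $s_j$, so that $j\ne r-1$. Then $hz$ is in the image of $s_j$ if $j<r-1$, and of $s_{j+1}$ if $j\ge r$. Finally, $hz$ always has index $r+1$, so $hhz=(s_{r+1}s_rx,s_rs_{r-1}y)=s_rhz$. Lemma~\ref{criterion} now applies.
\end{proof}

\subsection{The Quillen pair}

Let $L_n\colon\spsh\to\msset$ be the left adjoint determined by
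\[L_n(\Theta_n[\theta]\times\Delta[\ell])=N\theta\times\Delta[\ell]^\sharp.\]
We can now prove \cite[Theorem~4.16]{ORquillen}.

\begin{thm}\label{ThmA}
For every $n\ge0$, the functor $L_n\colon\spsh_{(\infty,n)}\to\msset_{(\infty,n)}$ is left Quillen.
\end{thm}

\begin{proof}
The map $\Lambda^r[\ell]^\sharp\to\Delta[\ell]^\sharp$ is a pushout of a horn extension, followed for $\ell\ge2$ by a pushout of a thinness extension. So $(-)^\sharp$ is left Quillen for the Kan--Quillen model structure. We have $L_n(\Theta_n[\theta]\times K)=N\theta\times K^\sharp$, and $\msset_{(\infty,n)}$ is cartesian closed. Hence $L_n$ sends the generating projective cofibrations and acyclic cofibrations to cofibrations and acyclic cofibrations. By the universal property of localization \cite[Proposition~3.3.18]{Hirschhorn}, it remains to show that its left derived functor inverts the maps \eqref{generators}.

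The colimit in \eqref{generators} is an iterated pushout along monomorphisms, and so it is a homotopy colimit. This is clear in the Segal case. In the completeness case, the two copies of $\Sigma^j[1]$ in $\Sigma^j[3]$ meet in $\Sigma^j\varnothing$, which embeds in $\Sigma^j[0]$, so the second copy is still embedded once the first is collapsed. As representables are cofibrant, the derived functor sends \eqref{generators} to
\[\hocolim N\Sigma^jD\to N\Sigma^j\theta.\]
Theorems~\ref{ThmB} and~\ref{model} give a natural weak equivalence $\Sigma^jN\to N\Sigma^j$, and $\Sigma^j$ preserves weak equivalences and homotopy pushouts. So it suffices to show that $\hocolim ND\simeq\colim ND\to N\theta$ is a weak equivalence in $\msset_{(\infty,n-j)}$.

In the Segal case, this follows from Proposition~\ref{wedge} by induction on $k$. In the completeness case, $\colim ND$ is obtained from $\Delta[3]_{\mathrm{eq}}$ by collapsing each of two disjoint copies of $\Delta[1]^\sharp$ to a point. By left properness,
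\[\colim ND\simeq\Delta[3]_{\mathrm{eq}}\simeq\Delta[3]^\sharp\simeq\Delta[0]=N\theta.\qedhere\]
\end{proof}

\end{document}
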